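# Frequency modulated pulses of arbitrary order for quantum bits coupled to time-dependent baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how large the amplitude $V_0$ of a pulse of duration $\tau_\mathrm{p}$ must be to suppress dephasing by an arbitrary, analytically time-dependent quantum bath up to order $N$ in $\tau_\mathrm{p}$. For state transfer we determine the answer up to constant factors: $V_0\tau_\mathrm{p}$ grows as $N$ for inversion and as $N^2$ for every flip angle strictly between $0$ and $\pi$. For gates we construct $\pi$ pulses with $V_0\tau_\mathrm{p}=\mathcal O(N^3)$ and arbitrary rotations with $\mathcal O(N^4)$, and we show that quadratic growth is necessary. The pulses are given in closed form with bounded amplitude. We prove that the same bounds are reached at constant amplitude by frequency modulation with a finite Fourier series as phase.

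## I. Introduction

A quantum bit remains coupled to its environment while it is manipulated. A pulse of finite amplitude takes a finite time, during which the qubit becomes entangled with the bath. In quantum information processing and in nuclear magnetic resonance one therefore looks for pulse shapes that undo this entanglement by themselves.

For instantaneous pulses the problem is well understood. Dynamic decoupling [1] grew out of the spin echo. Uhrig's sequence (UDD) removes dephasing to order $N$ with $N$ pulses [2,3], and nested versions remove general decoherence [4,5]. Further sequences exist for weak coupling [6].

Pulses of finite amplitude have been designed for baths of increasing generality. For a static frequency offset there are optimized inversion and excitation pulses [7,8] and geometric constructions of high order [9]. For classical noise [10] and for quantum baths [11] second-order pulses are known. Fauseweh, Pasini, and Uhrig [12] treated analytically time-dependent quantum baths and found frequency modulated $\pi$ and $\pi/2$ pulses of first and second order numerically. They left higher orders open. Shaped pulses can be built into UDD, but the order of the sequence is then limited by that of the pulses [13]. Arbitrary order is reached by the concatenated gates of Khodjasteh, Lidar, and Viola [14], which remain the tool used for this purpose in recent work [15]. They also cover general decoherence, but each additional order lengthens a single-qubit gate by a factor between 17 and 20.

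We go beyond these results for pure dephasing, the model solved in Ref. [12], in three ways. (i) We find the optimal growth of the amplitude with the order for state transfer. It is linear for inversion and quadratic for excitation. (ii) We use the inversion pulses to build $\pi$ gates of cubic cost, and we obtain arbitrary gates at quartic cost. (iii) We prove that the frequency modulated ansatz of Ref. [12] has exact solutions of every order at these amplitudes.

Section II defines the model and the order of a pulse. In Sec. III we derive an identity from which all our pulses follow. Section IV shows how to pass to constant amplitude. The pulses are presented in Sec. V, and Sec. VI concludes. The lower bounds are proved in Appendix A.

## II. Model and Ansatz

We study the Hamiltonian

$$
H(t)=H_\mathrm{b}(t)+\sigma_zA(t)+\vec\sigma\cdot\vec v(t),\qquad 0\le t\le\tau_\mathrm{p}. \tag{1}
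$$

The bath operators $H_\mathrm{b}(t)$ and $A(t)$ are bounded and analytic in time, and otherwise arbitrary. The control $\vec v$ lies in the $xy$ plane. We call

$$
\Lambda=\tau_\mathrm{p}\sup_t|\vec v(t)|
$$

the *cost* of the pulse. It is unchanged by stretching, $\vec v(t)\to\vec v(t/w)/w$. At constant amplitude it equals $V_0\tau_\mathrm{p}$.

Let $P(t)$ and $U_\mathrm{b}(t)$ be the propagators of $\vec\sigma\cdot\vec v$ and of $H_\mathrm{b}$. We describe a pulse by the path $\vec n(t)$ on the unit sphere defined by

$$
\vec n(t)\cdot\vec\sigma=P^\dagger(t)\sigma_zP(t),\qquad \vec n(0)=\vec e_z,
$$

as in the geometric approach [9]. Writing $P^\dagger(\vec v\cdot\vec\sigma)P=\vec\Omega\cdot\vec\sigma$, one has $\vec\Omega\perp\vec n$ and $\dot{\vec n}=2\vec n\times\vec\Omega$. Hence

$$
\vec\Omega=\tfrac12\,\dot{\vec n}\times\vec n,\qquad |\vec v|=\tfrac12|\dot{\vec n}|. \tag{2}
$$

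Conversely, every Lipschitz path starting at $\vec e_z$ determines a unique control in the $xy$ plane through Eq. (2) and $i\dot P=P\,\vec\Omega\cdot\vec\sigma$. It therefore suffices to construct paths.

Following Ref. [12], we write the full propagator as $U_\mathrm{b}PU_\mathrm{c}$. The correction $U_\mathrm{c}$ is generated by $\tilde A(t)\,\vec n(t)\cdot\vec\sigma$, where $\tilde A=U_\mathrm{b}^\dagger AU_\mathrm{b}=\sum_k\tilde A_kt^k$. In its Dyson series the operator $(-i)^m\tilde A_{k_m}\cdots\tilde A_{k_1}$ is multiplied by the $2\times2$ matrix

$$
F_{k_1\dots k_m}=\int_{0<t_1<\dots<t_m<\tau_\mathrm{p}}t_1^{k_1}\cdots t_m^{k_m}\,[\vec n(t_m)\cdot\vec\sigma]\cdots[\vec n(t_1)\cdot\vec\sigma]\,d^mt. \tag{3}
$$

At fixed pulse shape this matrix scales as $\tau_\mathrm{p}^{\,m+k_1+\dots+k_m}$. We distinguish two tasks.

* A pulse is a **gate of order $N$** if all matrices (3) with $m+\sum_ik_i\le N$ are multiples of the identity. It then applies $P(\tau_\mathrm{p})$ to every spin state with an error $\mathcal O(\tau_\mathrm{p}^{N+1})$.
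* A pulse is a **transfer of order $N$** if these matrices commute with $\sigma_z$. It then takes $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$ to their images under $P(\tau_\mathrm{p})$ with an error $\mathcal O(\tau_\mathrm{p}^{N+1})$, for every bath state.

The flip angle $\chi$ of a transfer is given by $\cos\chi=n_z(\tau_\mathrm{p})$. We speak of *inversion* for $\chi=\pi$ and of *excitation* for $0<\chi<\pi$. The azimuth of the final state is set by rotating the whole control about $z$, which preserves order and cost.

For $N\le2$ the gate condition is the condition $U_\mathrm{c}=1+\mathcal O(\tau_\mathrm{p}^{N+1})$ of Ref. [12]. From third order on, a factor acting only on the bath has to be allowed. Indeed, if $\int_0^{\tau_\mathrm{p}}\vec n\,dt=0$, the scalar parts of $F_{01}$ and $F_{10}$ are $\mp\frac12\int_0^{\tau_\mathrm{p}}|\int_0^t\vec n\,|^2dt\neq0$. Such a factor does not affect the spin.

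## III. Derivation

### A. Reduction to a time-independent bath

Let $a$ and $h$ be noncommuting symbols. We work with $2\times2$ matrices whose entries are polynomials in $a$ and $h$, and we discard all words of length greater than $N$. In this finite-dimensional algebra we assign to any path of duration $\tau$ the element

$$
W[\vec n]=T\exp\Big(-i\int_0^\tau[h+a\,\vec n(t)\cdot\vec\sigma]\,dt\Big). \tag{4}
$$

Up to a power of $-i$, the coefficient of the word $h^{l_m}a\cdots h^{l_1}a\,h^{l_0}$ is the integral (3) with the monomial replaced by $\prod_{i=0}^m(t_{i+1}-t_i)^{l_i}/l_i!$, where $t_0=0$ and $t_{m+1}=\tau$. For $\sum_il_i\le N-m$ these products span exactly the polynomials in $t_1,\dots,t_m$ of degree at most $N-m$. Thus *a pulse is a transfer of order $N$ if and only if $W$ commutes with $\sigma_z$, and a gate of order $N$ if and only if $W$ commutes with all Pauli matrices.* This equivalence of static and analytically time-dependent baths is known [12,16].

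For a unit vector $\vec e$, let $R_e$ be the rotation by $\pi$ about $\vec e$, and let $\rho_e(Z)=(\vec e\cdot\vec\sigma)Z(\vec e\cdot\vec\sigma)$. For real $w$, let $W_w$ result from $W$ by $(a,h)\to(wa,wh)$. Equation (4) gives four rules.

1. Joining paths multiplies their $W$, with later paths on the left.
2. The rotated path $R_e\vec n$ has the element $\rho_e(W)$.
3. The path stretched by $w>0$ has the element $W_w$.
4. The path stretched by $w>0$ and run backward has the element $(W_{-w})^{-1}$.

Stretching and reversal preserve commutation with a given Pauli matrix. If paths are stretched to a common peak amplitude and joined, their costs add.

### B. A product identity

The following lemma generalizes the universality of UDD [3,5]. It allows the building block to change its shape along the sequence, which is what we need for inversion.

**Lemma 1.** *Let $M>dN$ be an integer, $\Delta=\pi/M$, and $\vartheta_j=j\Delta$. Let $S(\vartheta)=1+\sum_{k=1}^NS_k(\vartheta)$, where $S_k$ is homogeneous of degree $k$ in $a,h$ and is a trigonometric polynomial in $\vartheta$ of degree at most $dk$. Then, for every unit vector $\vec e$, the product*

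$$
W=\prod_{j=0}^{M-1}\rho_e^{\,j}\big[S(-\vartheta_{j+1})^{-1}S(\vartheta_j)\big], \tag{5}
$$

*with larger $j$ on the left, commutes with $\vec e\cdot\vec\sigma$.*

*Proof.* Write $\rho=\rho_e$. We construct a factorization $S=LCK$, whose factors have the same form and degree bounds as $S$, such that

$$
L(-\vartheta-\Delta)=L(\vartheta),\qquad\rho C=C,\qquad K(-\vartheta)=\rho K(\vartheta),\qquad K(0)=K(\pi)=1. \tag{6}
$$

Suppose the factors are known below degree $k$. In degree $k$ the equation $S=LCK$ reads $L_k+C_k+K_k=Z$. Here $Z$ is $S_k$ minus products of known terms, so it has trigonometric degree at most $dk<M$.

Set $C_k=(Z+\rho Z)/2$. Since $\cos(r\Delta/2)\neq0$ for $0\le r<M$, the remainder has an expansion

$$
\frac{Z-\rho Z}{2}=\sum_{r=0}^{dk}\alpha_r\cos r(\vartheta+\Delta/2)+\sum_{r=1}^{dk}\beta_r\sin r\vartheta
$$

with $\rho\alpha_r=-\alpha_r$ and $\rho\beta_r=-\beta_r$. Take the first sum as $L_k$ and the second as $K_k$. This establishes Eq. (6) by induction.

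Now $L(-\vartheta_{j+1})=L(\vartheta_j)$, so $L$ drops out of each factor of Eq. (5). The $j$th factor becomes

$$
\big[\rho^{j+1}K(\vartheta_{j+1})\big]^{-1}\,C(-\vartheta_{j+1})^{-1}C(\vartheta_j)\,\big[\rho^{j}K(\vartheta_j)\big].
$$

The terms containing $K$ cancel between neighboring factors and equal $1$ at both ends. What remains is a product of values of $C^{\pm1}$, each of which commutes with $\vec e\cdot\vec\sigma$. ∎

We apply the lemma to elements of the form

$$
S(\vartheta)=T\exp\Big(-i\int_0^1w(\vartheta,s)\,[h+a\,\vec n(\vartheta,s)\cdot\vec\sigma]\,ds\Big). \tag{7}
$$

The degree condition holds if $w$ and $w\vec n$ are trigonometric polynomials in $\vartheta$ of degree at most $d$. If $w(\vartheta_j,s)\ge0$, then $S(\vartheta_j)$ describes the path $\vec n(\vartheta_j,\cdot)$ run forward with $dt=w\,ds$. If $w(-\vartheta_j,s)\le0$, then $S(-\vartheta_j)^{-1}$ describes the path $\vec n(-\vartheta_j,\cdot)$ run backward with $dt=|w\,ds|$. Pieces with $w=0$ are absent. So Eq. (5) belongs to a pulse whenever the remaining pieces join continuously.

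### C. Running a path back and forth

Set $M=N+1$, $\delta=\Delta/4$, and

$$
w_*(\vartheta)=\sin(\vartheta/2+\delta)\cos(\vartheta/2)=\tfrac12[\sin(\vartheta+\delta)+\sin\delta]. \tag{8}
$$

Then $w_*(\vartheta_j)\ge\sin\delta$ for $0\le j<M$, and $w_*(-\pi)=0$. For $1\le j<M$,

$$
-w_*(-\vartheta_j)=\tfrac12[\sin(4j-1)\delta-\sin\delta]\ge\tfrac12[\sin3\delta-\sin\delta]=\sin\delta\cos2\delta .
$$

The moduli of these $2N+1$ nonzero weights sum to $\frac12\sum_{l=0}^{2M-1}\sin(2l+1)\delta=1/(2\sin\delta)$. The ratio of their sum to the smallest of them is

$$
\kappa_N=\frac{1}{2\sin^2\delta\,\cos2\delta}\le\frac54(N+1)^2. \tag{9}
$$

The inequality follows from $\delta\le\pi/8$, which gives $\sin\delta\ge2\sin(\pi/8)/M$ and $\cos2\delta\ge1/\sqrt2$.

**Lemma 2.** *Let $\gamma$ be any path of cost $\Lambda$ from $\vec e_z$ to a point $\vec m$. There is a transfer of order $N$ and cost $\kappa_N\Lambda$ that begins with a stretched copy of $\gamma$ and ends at $R_z^N\vec m$.*

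*Proof.* Apply Lemma 1 with $d=1$, $\vec e=\vec e_z$, and $S(\vartheta)=W[\gamma]_{w_*(\vartheta)}$. The $j$th factor runs along $R_z^j\gamma$ and back to $\vec e_z$, so the pieces join. The last return is absent because $w_*(-\pi)=0$. The shortest piece sets the peak amplitude, which gives the cost. ∎

## IV. Frequency modulated ansatz

We now consider the ansatz of Ref. [12],

$$
v_x+iv_y=V_0e^{i\Phi(t)},\qquad
\Phi(t)=\sum_{l=1}^{l_{\max}}\Big\{b_{2l-1}\sin\frac{2\pi lt}{\tau_\mathrm{p}}+b_{2l}\Big[\cos\frac{2\pi lt}{\tau_\mathrm{p}}-1\Big]\Big\}. \tag{10}
$$

A rapidly varying phase can imitate any smaller amplitude approximately. The order conditions, however, must hold exactly. We achieve this by a rank argument of a kind familiar from geometric control theory [17].

Let $D=-i(h+a\sigma_z)$, and let $\mathcal U(t)$ solve $\dot{\mathcal U}=(D-i\vec v\cdot\vec\sigma)\,\mathcal U$ with $\mathcal U(0)=1$. Then $\mathcal U(\tau_\mathrm{p})=P(\tau_\mathrm{p})W$, so $\mathcal U(\tau_\mathrm{p})$ determines both the rotation and the order.

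Let $\mathfrak g$ be the real span of all commutators

$$
[Y_1,[Y_2,\dots[Y_k,i\sigma_\alpha]\dots]],\qquad k\ge0,\quad\alpha\in\{x,y\},\quad Y_i\in\{D,i\sigma_x,i\sigma_y\}. \tag{11}
$$

This is an ideal in the Lie algebra generated by $D$, $i\sigma_x$, and $i\sigma_y$. Sorting by degree gives $\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak n$ with $\mathfrak n$ nilpotent. Hence $G=\mathrm{SU}(2)\exp\mathfrak n$ is an embedded Lie group. The generator of $e^{-tD}\mathcal U(t)$ lies in $\mathfrak g$, so $E(\vec v)=e^{-\tau_\mathrm{p}D}\mathcal U(\tau_\mathrm{p})$ lies in $G$. Its variation is

$$
E^{-1}\delta E=-i\int_0^{\tau_\mathrm{p}}\mathcal U(t)^{-1}(\delta\vec v\cdot\vec\sigma)\,\mathcal U(t)\,dt. \tag{12}
$$

We call a control *regular* if the elements $\mathcal U(t)^{-1}i\sigma_\alpha\,\mathcal U(t)$, $\alpha\in\{x,y\}$, span $\mathfrak g$. Then the differential (12) is onto. Regularity is preserved by stretching, by rotation about $z$, and by appending any further control. Appendix B shows that regular controls of arbitrarily small cost exist.

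**Lemma 3.** *Let $\vec v$ be regular with $\sup|\vec v|<V_0$. Then some pulse of the form (10) has exactly the same $\mathcal U(\tau_\mathrm{p})$.*

*Proof.* Choose bounded variations $\delta\vec v_i$ that Eq. (12) maps to a basis of $\mathfrak g$. Put $\vec v_p=\vec v+\sum_ip_i\,\delta\vec v_i$, with $p$ in a small closed ball $\mathcal B$ about $0$. By the inverse function theorem, $p\mapsto E(\vec v_p)$ provides coordinates on $G$ near $E(\vec v)$. We may also assume that $\zeta_p=(v_{p,x}+iv_{p,y})/V_0$ satisfies $\sup_{p,t}|\zeta_p(t)|<1$.

Define $\Phi_p(t)=\nu t+2\arg[1+\zeta_p(t)e^{-i\nu t}]$. Then

$$
e^{i\Phi_p}=\frac{e^{i\nu t}+\zeta_p}{1+\bar\zeta_pe^{i\nu t}}
=\zeta_p+(1-|\zeta_p|^2)\sum_{l\ge1}(-\bar\zeta_p)^{l-1}e^{il\nu t}.
$$

By the Riemann–Lebesgue lemma and the compactness of $\mathcal B$, the integral $\int_0^t(e^{i\Phi_p}-\zeta_p)\,dt'$ tends to zero as $\nu\to\infty$, uniformly in $t$ and $p$. For any two controls bounded by $V_0$,

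$$
\mathcal U'(\tau_\mathrm{p})-\mathcal U(\tau_\mathrm{p})=-i\,\mathcal U'(\tau_\mathrm{p})\int_0^{\tau_\mathrm{p}}\mathcal U'^{-1}[(\vec v\,'-\vec v)\cdot\vec\sigma]\,\mathcal U\,dt .
$$

Integration by parts bounds this by a constant times $\sup_t|\int_0^t(\vec v\,'-\vec v)|$. Thus $E(V_0e^{i\Phi_p})\to E(\vec v_p)$ uniformly in $p$.

Fix a large $\nu$ and replace $\Phi_p$ by its orthogonal projection in $L^2$ onto the functions (10) with given $l_{\max}$. Trigonometric polynomials that vanish at $t=0$ are dense in $L^2$, and the family $\{\Phi_p\}$ is compact in $L^2$. The additional error therefore tends to zero uniformly in $p$ as $l_{\max}\to\infty$.

In the coordinates above, the resulting pulses define a continuous map $f$ on $\mathcal B$ with $|f(p)-p|$ smaller than the radius of $\mathcal B$. By Brouwer's theorem, $p\mapsto p-f(p)$ has a fixed point. There $f(p)=0$, so the pulse has the endpoint $E(\vec v)$. ∎

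To make a pulse regular we use a *regular loop*. Take the path of a regular control of small cost, follow it back to $\vec e_z$, and apply Lemma 2 to this closed path. The result is a regular transfer of order $N$ from $\vec e_z$ to $\vec e_z$. Its cost is as small as we wish.

## V. Results

For a target gate $P_*$, let $\vec n_*\cdot\vec\sigma=P_*^\dagger\sigma_zP_*$, and let $\chi'\in[0,\pi/2]$ be the angle between $\vec n_*$ and the nearer pole. For a rotation by $\chi\in[0,\pi]$ about an axis in the $xy$ plane, $\chi'=\min(\chi,\pi-\chi)$.

**Table I.** Cost of pulses of order $N$.

| Task | Necessary | Sufficient |
|---|---|---|
| Inversion | $2(N+1)/\pi$ | $6N+3$ |
| Excitation by $\chi$ | $\frac18N(N+2)\sin\chi$ | $\frac58\chi\,(N+1)^2$ |
| $\pi$ gate about any axis in the $xy$ plane | $\frac18N(N+2)$ | $\Gamma_N=\frac14(6N+3)(N+2)^2$ |
| Any gate | $\frac18N(N+2)$ | $\chi'(N+1)^4+3\Gamma_N$ |

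**Theorem.** *For every $N\ge1$ and every row of Table I:*

*(a) No pulse of order $N$ has a cost below the necessary value.*

*(b) A pulse of order $N$, given in closed form below, costs at most the sufficient value.*

*(c) Whenever $V_0\tau_\mathrm{p}$ exceeds the sufficient value, there is a frequency modulated pulse (10) of order $N$.*

Part (a) is proved in Appendix A. Parts (b) and (c) are proved in the following subsections.

### A. Inversion pulses

We map the unit disk to the hemisphere $n_x\ge0$ by

$$
\vec n(u)=\frac{(1-|u|^2,\;2\,\mathrm{Im}\,u,\;2\,\mathrm{Re}\,u)}{1+|u|^2},\qquad |d\vec n|=\frac{2|du|}{1+|u|^2}. \tag{13}
$$

The points $u=\pm1$ are the poles $\pm\vec e_z$. Let $M=3N+1$. The pulse consists of $M$ pieces, $j=0,\dots,M-1$. In piece $j$ the point $u$ moves along the chord from $e^{i\vartheta_j}$ to $e^{-i\vartheta_{j+1}}$, and

$$
\vec n=R_z^{\,j}\,\vec n(u),\qquad dt=(1+|u|^2)\,|du|. \tag{14}
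$$

The pieces join because $\vec n(e^{-i\vartheta})=R_z\vec n(e^{i\vartheta})$. The path, which we call $I$, runs from $\vec e_z$ to $-\vec e_z$.

*Order.* In Eq. (7) choose $\vec n(\vartheta,s)=\vec n(u(\vartheta,s))$ with

$$
u(\vartheta,s)=(1-s)e^{i\vartheta}+s\,\frac{\cos(\vartheta+\Delta/2)}{\cos(\Delta/2)},\qquad
w(\vartheta,s)=\frac{\sin\vartheta}{\cos(\Delta/2)}\,(1+|u|^2).
$$

The factor $1+|u|^2$ cancels the denominator in Eq. (13). So $w$ and $w\vec n$ have trigonometric degree at most $d=3$, and $w$ has the required signs. Moreover,

$$
\partial_su=-ie^{-i\Delta/2}\,\frac{\sin\vartheta}{\cos(\Delta/2)},\qquad u(\vartheta_j,1)=u(-\vartheta_{j+1},1).
$$

Hence the segment $u(\vartheta_j,\cdot)$ run forward and the segment $u(-\vartheta_{j+1},\cdot)$ run backward meet and have the same direction. Together they form the $j$th chord, with the timing (14). The two segments with $w=0$ have zero length. Therefore $W[I]$ is the product (5) with $\vec e=\vec e_z$. Since $M>3N$, the pulse is a transfer of order $N$.

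*Cost.* Equations (2), (13), and (14) give $|\vec v|=(1+|u|^2)^{-2}\le1$. The $j$th chord has half-length $\ell=\sin y_j$, where $y_j=(j+\frac12)\Delta$. It takes the time

$$
\int_{-\ell}^{\ell}(2-\ell^2+x^2)\,dx=3\sin y_j+\tfrac13\sin3y_j .
$$

We sum over $j$ and use $1/\sin x\le1/x+x/4$ on $(0,\pi/2]$. This yields

$$
\Lambda\le\frac{3}{\sin(\Delta/2)}+\frac{1}{3\sin(3\Delta/2)}\le\frac{56M}{9\pi}+\frac{\pi}{2M}<6N+3. \tag{15}
$$

*Symmetry.* Reversing chord $j$ and replacing $u$ by $-u$ gives chord $M-1-j$. Also $\vec n(-u)=R_x\vec n(u)$. With $\tau$ the duration of $I$, it follows that

$$
\vec n(\tau-t)=R_e\,\vec n(t),\qquad R_e=R_z^{M-1}R_x. \tag{16}
$$

From now on $\vec e$ denotes this axis. It is $\vec e_x$ for odd $M$ and $\vec e_y$ for even $M$.

### B. Excitation pulses

Apply Lemma 2 to a rectangular pulse of angle $\chi$, which has cost $\chi/2$. The result consists of $2N+1$ rectangular pulses about one axis, with angles

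$$
+\chi,\;-\chi,\;-\chi,\;+\chi,\;+\chi,\;-\chi,\;\dots
$$

Their durations are proportional to $|w_*(\vartheta)|$ at $\vartheta=0,-\vartheta_1,\vartheta_1,\dots,-\vartheta_N,\vartheta_N$. By Eq. (9), the cost is $\chi\kappa_N/2\le\frac58\chi(N+1)^2$.

### C. $\pi$ gates

We apply Lemma 1 a second time, now about the axis $\vec e$ of Eq. (16). The nesting follows the idea of Ref. [4], and the pulse durations below are of the type introduced in Ref. [13].

Let $M$ now be the even number among $N+1$ and $N+2$. Let $J$ be the first half of $I$ run backward, and take $S(\vartheta)=W[J]_{\sin\vartheta}$, so that $d=1$. Then $S(-\vartheta_j)^{-1}$ describes the first half of $I$ stretched by $\sin\vartheta_j$. By Eq. (16), $\rho_eS(\vartheta_j)$ describes the second half with the same stretch. Since $S(0)=S(-\pi)=1$, Eq. (5) becomes

$$
W=\prod_{j=1}^{M-1}\rho_e^{\,j-1}\big(W[I]_{\sin\vartheta_j}\big). \tag{17}
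$$

This is a train of $M-1$ inversion pulses, applied back to back, with durations proportional to $\sin(j\pi/M)$.

Each factor commutes with $\sigma_z$, because $W[I]$ does and $\rho_e\sigma_z=-\sigma_z$. The product commutes with $\vec e\cdot\vec\sigma$ by Lemma 1. Since $\vec e\perp\vec e_z$, it commutes with all Pauli matrices, and the pulse is a gate of order $N$.

As $M-1$ is odd, the path ends at $-\vec e_z$. So $P(\tau_\mathrm{p})$ anticommutes with $\sigma_z$ and is a rotation by $\pi$ about an axis in the $xy$ plane. Rotating the control about $z$ selects this axis. The cost exceeds that of $I$ by the factor

$$
\frac{\sum_j\sin\vartheta_j}{\sin\Delta}=\frac{1}{2\sin^2(\Delta/2)}\le\frac{M^2}{4}, \tag{18}
$$

so it is at most $\Gamma_N$.

### D. General gates

Choose the sign in $\vec m=\pm R_e^N\vec n_*$ such that $m_z\ge0$. Then $\vec m$ has polar angle $\chi'$. Let $X$ be the transfer of Sec. V B ending at $\vec m$. Apply Lemma 1 with $M=N+1$, the axis $\vec e$, and

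$$
S(\vartheta)=W[X]_{w_*(\vartheta)}\,W[J]_{\sin\vartheta}. \tag{19}
$$

The pulse is a train as in Eq. (17), with an excursion along $R_e^jX$ and back inserted at every visit to a pole. Similar excursions are used in Ref. [14]. Here the last return is absent, so the path ends at $R_e^N\vec m=\pm\vec n_*$.

All inversions and excursions commute with $\sigma_z$, and their product commutes with $\vec e\cdot\vec\sigma$. Hence the pulse is a gate of order $N$. We scale $X$ relative to $I$ so that both kinds of pieces have the same peak amplitude. By Eqs. (9) and (18), the cost is then at most

$$
\tfrac12\chi'\kappa_N^2+\Gamma_N\le\chi'(N+1)^4+\Gamma_N .
$$

The missing rotation $P_*P^\dagger(\tau_\mathrm{p})$ commutes or anticommutes with $\sigma_z$. It is therefore the product of two $\pi$ rotations about axes in the $xy$ plane, or a single such rotation. Appending the corresponding gates of Sec. V C proves part (b).

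### E. Constant amplitude and size of the error

Let $Z$ be a regular loop from Sec. IV. We modify the pulses as follows.

* For a transfer, we put $Z$ in front of the pulse.
* For a $\pi$ gate, we replace $I$ by the path consisting of $Z$, then $I$, then $R_eZ$ run backward. This is again an inversion of order $N$ with the symmetry (16).
* For a general gate, we replace $X$ by $Z$ followed by $X$.

In each case the construction goes through unchanged, and the pulse now begins with a regular control. The cost grows by an arbitrarily small amount, so it stays below $V_0\tau_\mathrm{p}$. Stretching the pulse to the duration $\tau_\mathrm{p}$ and applying Lemma 3 proves part (c). ∎

The linear law has a consequence at fixed amplitude. For a time-independent bath, put $\beta=\|H_\mathrm{b}+\sigma_zA\|$. By unitarity, the remainder of the Dyson series after order $N$ has norm at most $(\beta\tau_\mathrm{p})^{N+1}/(N+1)!$. An inversion pulse with $V_0\tau_\mathrm{p}=6(N+1)$ therefore leaves an amplitude of at most

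$$
\big(6\mathrm e\,\beta/V_0\big)^{N+1} \tag{20}
$$

in the wrong spin state, where $\mathrm e$ is Euler's number. Any fixed amplitude $V_0>6\mathrm e\beta$ thus inverts the spin with arbitrarily small error $\epsilon$, in a time $\mathcal O(\ln(1/\epsilon))$.

Our constants are not optimized. For $N\le2$ the numerical pulses of Ref. [12] remain preferable; their second-order $\pi$ gate has $V_0\tau_\mathrm{p}=10.7$. The gain lies at higher orders. A tenth-order $\pi$ gate costs at most $\Gamma_{10}=2268$, whereas ten levels of the general-purpose concatenation of Ref. [14] lengthen a gate by more than $10^{12}$.

## VI. Conclusions

We have constructed pulses of arbitrary order for a spin dephased by a time-dependent quantum bath.

The first main result is the optimal scaling for state transfer. The product of amplitude and duration is $\Theta(N)$ for inversion and $\Theta(N^2)$ for excitation. The difference arises at the end of the pulse. For inversion, the components of $\vec n$ that have to be averaged out vanish at both ends, while for excitation they do not.

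The second result is that $\pi$ gates cost $\mathcal O(N^3)$ and general gates $\mathcal O(N^4)$. The third is that frequency modulation at constant amplitude reaches all of these bounds.

Three limitations remain. For gates we have not closed the gap to the quadratic lower bound. The passage to constant amplitude is an existence proof, which bounds neither the number of Fourier coefficients nor the frequency deviation. Finally, longitudinal relaxation is not included.

## Appendix A: Lower bounds

We use only the conditions (3) with $m=1$. Polynomial inequalities were used to limit decoupling by instantaneous pulses in Ref. [18].

Let $V=\sup|\vec v|$. Let $f$ be any component of $\vec n$ for a gate, or any component perpendicular to $\vec e_z$ for a transfer. Then $|\dot f|\le2V$, and

$$
\int_0^{\tau_\mathrm{p}}f(t)\,q(t)\,dt=0\quad\text{for all polynomials $q$ of degree at most }N-1. \tag{A1}
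$$

*Inversion.* The path crosses the equator, so we can choose $f$ with $\max f=1$. Also $f(0)=f(\tau_\mathrm{p})=0$. Put $g(\vartheta)=f(\tau_\mathrm{p}\sin^2(\vartheta/2))$ on $[0,\pi]$, and extend $g$ to an odd $2\pi$-periodic function. It is Lipschitz with $|g'|\le V\tau_\mathrm{p}$.

Since $\sin k\vartheta/\sin\vartheta$ is a polynomial of degree $k-1$ in $\cos\vartheta$, Eq. (A1) shows that $g$ has no harmonics of order $|k|\le N$. For such functions the Bohr–Favard inequality [19] states that

$$
\|g\|_\infty\le\frac{\pi}{2(N+1)}\|g'\|_\infty .
$$

Hence $V\tau_\mathrm{p}\ge2(N+1)/\pi$.

*Excitation and gates.* Let $r=\lceil N/2\rceil$ and $x=2t/\tau_\mathrm{p}-1$. With the Legendre polynomial $P_r$, define $Q(t)=(1-x)P_r'(x)^2$. It is nonnegative on $[0,\tau_\mathrm{p}]$, has degree $2r-1\le N$, and vanishes at $\tau_\mathrm{p}$. Equation (A1) with $q=\dot Q$ gives, after integration by parts,

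$$
|f(0)|\,Q(0)=\Big|\int_0^{\tau_\mathrm{p}}\dot f\,Q\,dt\Big|\le2V\int_0^{\tau_\mathrm{p}}Q\,dt .
$$

The Lobatto rule on $[-1,1]$ has as nodes $\pm1$ and the zeros of $P_r'$. It is exact up to degree $2r-1$, and its end weights are $2/[r(r+1)]$ [20]. Only the node $x=-1$ contributes here, so $\int_0^{\tau_\mathrm{p}}Q\,dt=\tau_\mathrm{p}Q(0)/[r(r+1)]$. Therefore

$$
V\tau_\mathrm{p}\ge\tfrac12r(r+1)\,|f(0)|\ge\tfrac18N(N+2)\,|f(0)| .
$$

By reflection in time, the same bound holds with $f(\tau_\mathrm{p})$ in place of $f(0)$. For a gate we take $f=n_z$, for which $f(0)=1$. For an excitation we take the transverse component with $f(\tau_\mathrm{p})=\sin\chi$. This proves part (a) of the theorem.

## Appendix B: Regular controls of small cost

Fix $\eta>0$. For a given control, let $\mathcal R\subseteq\mathfrak g$ be the span of the elements $\mathcal U(t)^{-1}i\sigma_\alpha\,\mathcal U(t)$. Among all piecewise constant controls with $|\vec v|\le\eta$ and duration less than $1$, choose one with maximal $\dim\mathcal R$. Let $\mathcal U_0$ be its final propagator.

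Append $k$ constant pieces of small durations $s_1,\dots,s_k\ge0$, with generators $Y_i\in\{D,\;D-i\eta\sigma_x,\;D-i\eta\sigma_y\}$. By maximality $\mathcal R$ does not grow. Thus $\mathcal U_0\mathcal R\,\mathcal U_0^{-1}$ contains

$$
e^{-s_1Y_1}\cdots e^{-s_kY_k}\,i\sigma_\alpha\,e^{s_kY_k}\cdots e^{s_1Y_1}.
$$

Differentiating once in each $s_i$ at zero shows that it also contains $[Y_1,[\dots[Y_k,i\sigma_\alpha]\dots]]$. The three generators have the same span as $D,i\sigma_x,i\sigma_y$, so these commutators span $\mathfrak g$ by Eq. (11). Hence $\dim\mathcal R=\dim\mathfrak g$. The chosen control is regular, and its cost is less than $\eta$.
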